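\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Bob}{Bob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{Improper colorings, graph products, and the graph coloring game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradshaw proved that if a graph has a proper $k$-coloring whose bicolored subgraphs have game coloring number at most $t$, then its game chromatic number is $O(k^2t)$. We show that his bound is attained, and we extend his theorem to colorings that are not proper. The extension costs a constant factor when $t$ is polynomial in $k$, and a factor $O(\log t/\log\log t)$ in general. It implies that the Cartesian product of two graphs of game coloring number at most $t$ has game chromatic number $O(t^2\log t/\log\log t)$, where the previous bound was $O(t^5)$. We prove that the exponent $2$ is optimal. We also show that strong products of two trees have unbounded game chromatic number, which answers a question of Bradshaw.
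\end{abstract}

\maketitle

\section{Introduction}

In the \emph{graph coloring game}, Alice and Bob are given a finite graph $G$ and a set of $N$ colors. Starting with Alice, they alternately pick an uncolored vertex and give it a color that none of its neighbors has. Bob wins as soon as some uncolored vertex has neighbors of all $N$ colors, and Alice wins if the whole graph gets colored. The least $N$ for which Alice can force a win is the \emph{game chromatic number} $\chi_g(G)$, introduced by Bodlaender \cite{Bodlaender}.

Most upper bounds on $\chi_g$ come from the \emph{marking game}, in which the players alternately mark vertices until none is left. The \emph{game coloring number} $\col_g(G)$ is the least $t$ such that Alice, moving first, can ensure that each vertex has fewer than $t$ marked neighbors at the moment when it is marked. We write $\col_g^B(G)$ for the same quantity with Bob moving first. Both parameters are at least $\chi(G)$, and $\col_g^B(G)\le\col_g(G)+1$ \cite{ZhuCartesian}. Forests have game coloring number at most $4$ \cite{Faigle}, and graphs of treewidth at most $w$ have game coloring number at most $3w+2$ \cite{ZhuKtrees}.

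A second source of upper bounds is a fixed coloring of $G$ with simple bicolored subgraphs, where a \emph{bicolored subgraph} is the subgraph induced by two color classes. Dinski and Zhu \cite{DinskiZhu} proved that $\chi_g(G)\le k(k+1)$ if $G$ has an acyclic $k$-coloring. Bradshaw \cite{Bradshaw} generalized this by means of the \emph{Bob marking game}. Here Bob moves first, and only the vertices that he marks, called \emph{blue}, are counted. The resulting parameter $\Bob(H)$ is at most $\col_g^B(H)$. A strategy witnessing $\Bob(H)\le t$ is \emph{reactive} if Alice immediately marks any unmarked vertex that acquires $t-1$ blue neighbors. The main theorem of \cite{Bradshaw} states that if $G$ has a proper $k$-coloring in which every bicolored subgraph $H$ has a reactive strategy witnessing $\Bob(H)\le t$, then
\begin{equation}\label{eqBradshaw}
\chi_g(G)\le k((k-1)(t-2)+2).
\end{equation}
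Without reactivity, the bound becomes $k((k-1)(t-1)+1)$.

The principal application of this theorem is to Cartesian products. Zhu \cite{ZhuCartesian} had shown that $\chi_g(G_1\square G_2)\le a(a+m-1)$, where $a$ is the acyclic chromatic number of $G_2$, and $m$ is the game coloring number of $G_1$ with $|V(G_2)|$ leaves attached to each vertex. He asked whether a bound on the game coloring numbers of the factors suffices. Bradshaw proved that it does: if both are at most $t$, then $\chi_g(G_1\square G_2)\le t^5-t^3+t^2$. To our knowledge, this bound has not been improved. Bradshaw asked whether the strong product $G_1\boxtimes G_2$ also has bounded game chromatic number under the same hypothesis. Strong products of particular graphs were later studied in \cite{Enomoto}.

We will show that \eqref{eqBradshaw} is attained for all $k,t\ge3$, so the bound itself cannot be lowered. Our main result instead removes the hypothesis that the coloring is proper. Suppose that $V(G)$ is divided into $k$ arbitrary classes, and that $\col_g^B\le t$ holds for the graph inside each class and for the bipartite graph between any two classes. We prove that
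$$\chi_g(G)\le 864\,hk^2t\qquad\text{for every positive integer $h$ with }(hk)^h\ge t.$$
One may always take $h=O(\log t/\log\log t)$, and one may take $h$ constant when $t$ is polynomial in $k$. The full statement, Theorem \ref{thmMain}, also allows one marking game to serve many pairs of classes. Together with a lower bound construction, it gives
\begin{equation}\label{eqProduct}
\Omega(t^2)\le\max\{\chi_g(G_1\square G_2):\col_g(G_1),\col_g(G_2)\le t\}\le O\left(\frac{t^2\log t}{\log\log t}\right).
\end{equation}
Thus the correct exponent in Zhu's problem is $2$. For strong products, we show that the answer to Bradshaw's question is negative, even for two trees.

Section \ref{secUpper} contains the main theorem and its corollaries. In Section \ref{secLower}, we develop a general strategy for Bob and use it to show that \eqref{eqBradshaw} is sharp. Section \ref{secProducts} treats Cartesian and strong products, and Section \ref{secCon} states what remains open. We write $[n]=\{1,\dots,n\}$. A \emph{round} is a move of Bob followed by a move of Alice.

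\section{Bounding $\chi_g$ with an improper coloring}\label{secUpper}

Let $\phi:V(G)\to[k]$ be any map, and let $V_i=\phi^{-1}(i)$. A family $\mathcal H$ of subgraphs of $G$ is a \emph{$\phi$-cover} if, whenever a vertex $x$ has a neighbor in $V_i$, some member $H(x,i)\in\mathcal H$ contains all edges from $x$ to $V_i$. The case $i=\phi(x)$ is included.

As in \cite{Bradshaw,DinskiZhu,ZhuCartesian}, Alice will reserve a set of \emph{shades} for each class and consult auxiliary games to decide where to play. When $\phi$ is not proper, her own moves endanger other vertices, and she has no turn in which to answer them. We therefore have her answer each of her moves before she makes it. She does so by a chain of visits, in the spirit of the activation strategy \cite{Kierstead}. This requires several warnings before a vertex runs out of shades, and she obtains them by dividing the shades into blocks and running separate marking games for different blocks.

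\begin{theorem}\label{thmMain}
Let $h,s,t$ be positive integers with $s\ge t$ and $(hs/t)^h\ge t$. Let $G$ be a graph, and let $\phi:V(G)\to[k]$ satisfy the following conditions.
\begin{enumerate}
\item[(i)] Each $G[V_i]$ is a disjoint union of graphs $F$ with $\col_g^B(F)\le t$.
\item[(ii)] There is a $\phi$-cover $\mathcal H$ such that $\sum_{H\in\mathcal H:\,v\in V(H)}\col_g^B(H)\le s$ for every vertex $v$.
\end{enumerate}
Then
$$\chi_g(G)\le864\,hks.$$
\end{theorem}

\begin{proof}
We call the graphs $F$ in (i) \emph{pieces}. Since each piece is $t$-colorable, we may give every vertex $x$ a \emph{label} $\psi(x)\in[t]$ so that adjacent vertices of a piece have different labels.

We associate two sets with each label. Let $\ell=6h$, choose a prime $b$ with $\ell s/t\le b\le2\ell s/t$, and let $\Omega=[\ell]\times\mathbb F_b$. Then $b\ge\ell$ and $b^h\ge t$. Following Kautz and Singleton \cite{KS}, we take the graphs over $[\ell]$ of $t$ distinct polynomials of degree less than $h$. These are sets $S_1,\dots,S_t\subseteq\Omega$ with
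$$|S_a|=\ell,\qquad |S_a\cap S_{a'}|<h\quad(a\ne a').$$
Next, choose $m$ with $36s\le2^m<72s$, and let $W_1,\dots,W_t$ be distinct linear hyperplanes of $\mathbb F_2^m$. Then
$$|W_a\setminus W_{a'}|=2^{m-2}\ge9s\quad(a\ne a').$$
The game will be played with the set of shades $[k]\times[2\ell]\times\mathbb F_2^m$, which has fewer than $864hks$ elements.

Alice maintains an \emph{outer game} $\Gamma(H,j)$ on $H$ for every $H\in\mathcal H$ and $j\in[2\ell]$, and an \emph{inner game} $\Gamma(F,\omega)$ on $F$ for every piece $F$ and $\omega\in\Omega$. Each is a separate marking game with Bob moving first, in which she follows an optimal strategy. She \emph{enters} a vertex $x$ in one of these games as follows. If $x$ is already marked there, nothing happens. Otherwise, she marks $x$ on behalf of Bob, and, if an unmarked vertex remains, she marks the vertex prescribed by her strategy. We call this second vertex the \emph{reply}.

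Alice plays each turn of the coloring game as follows. If Bob has just given a vertex $x$ the shade $(i,j,z)$, and $x$ has a neighbor in $V_i$, then she enters $x$ in $\Gamma(H(x,i),j)$. She then makes a sequence of \emph{visits}. Whenever an entry produces a reply that is uncolored, her next visit is to that reply. In all other cases, she visits an arbitrary uncolored vertex. Visits to a vertex are counted over the whole game. Suppose that she makes her $r$th visit to a vertex $y$ of a piece $F$.
\begin{itemize}
\item If $r\le\ell$, then she enters $y$ in $\Gamma(F,\omega)$, where $\omega$ is the $r$th element of $S_{\psi(y)}$, and she proceeds to her next visit.
\item If $r=\ell+1$, then she gives $y$ a legal shade $(\phi(y),j,z)$ with $z\in W_{\psi(y)}$, and her turn ends.
\end{itemize}
No vertex is visited more than $\ell+1$ times, so each turn is finite. We show that the required shade always exists, even if Bob is allowed to pass. It follows that every vertex is eventually colored, so Alice wins.

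Consider the moment of the last visit to $y$. Call an auxiliary game containing $y$ \emph{spent} if $y$ has been entered in it, or if a reply in it caused one of the first $\ell$ visits to $y$. In a game that is not spent, $y$ is either unmarked or has just been marked. Hence its number of marked neighbors there is less than the value of $\col_g^B$ for that game. Since $y$ is uncolored, it has been entered only in the games $\Gamma(F,\omega)$ with $\omega\in S_{\psi(y)}$, and at most $\ell$ other games are spent. We may therefore choose
\begin{itemize}
\item $J\subseteq[2\ell]$ with $|J|=\ell$, such that no outer game $\Gamma(H,j)$ with $j\in J$ is spent;
\item $Z\subseteq\Omega$ with $|Z|\le\ell$, such that no inner game $\Gamma(F,\omega)$ with $\omega\notin S_{\psi(y)}\cup Z$ is spent.
\end{itemize}

Call a label $a\ne\psi(y)$ \emph{exceptional} if $|S_a\cap Z|>7h/2$. Two exceptional labels would give $|Z|>7h-h=\ell$, so there is at most one. Let $W=W_{\psi(y)}\setminus W_a$ if $a$ is exceptional, and let $W=W_{\psi(y)}$ if no label is exceptional. The set
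$$C=\{\phi(y)\}\times J\times W$$
contains at least $9\ell s$ shades. We count the neighbors $x$ of $y$ that have a shade in $C$.

If Bob gave $x$ a shade $(\phi(y),j,z)\in C$, then $x$ is a marked neighbor of $y$ in $\Gamma(H(x,\phi(y)),j)$, and this game is not spent. By (ii), there are at most $s$ such vertices for each $j\in J$, and thus at most $\ell s$ in total.

If Alice gave $x$ a shade in $C$, then $\phi(x)=\phi(y)$, so $x\in V(F)$ and $\psi(x)\ne\psi(y)$. The last coordinate of the shade lies in $W_{\psi(x)}\cap W$, so $\psi(x)$ is not exceptional. Therefore
$$|S_{\psi(x)}\setminus(S_{\psi(y)}\cup Z)|\ge6h-h-7h/2=\ell/4.$$
Alice entered $x$ in $\Gamma(F,\omega)$ for every $\omega\in S_{\psi(x)}$ before coloring it. Hence $x$ is marked in at least $\ell/4$ inner games on $F$ that are not spent. There are at most $\ell b$ such games, and $y$ has fewer than $t$ marked neighbors in each. The number of these vertices $x$ is consequently less than $4bt\le8\ell s$.

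Altogether, fewer than $9\ell s$ neighbors of $y$ have a shade in $C$, so some shade in $C$ is legal at $y$.
\end{proof}

The proof does not depend on who starts the coloring game. With one modification, it also applies to the smaller parameter $\Bob$ that appears in \eqref{eqBradshaw}, and it needs no reactivity.

\begin{corollary}\label{corBob}
If the hypotheses of Theorem \ref{thmMain} hold with $\Bob$ in place of $\col_g^B$, then $\chi_g(G)\le6048\,h^2ks$.
\end{corollary}

\begin{proof}
We first check that $\Bob(F)\le t$ implies $\chi(F)\le4t$. Given a subgraph $F'$ of $F$, let Bob repeatedly mark a vertex of maximum degree in the unmarked part of $F'$. Each of his moves removes at least as many edges from this part as the next move of Alice. Thus at least half of the edges of $F'$ have their first marked end blue, which gives $|E(F')|\le2(t-1)|V(F')|$. Hence $F$ is $4(t-1)$-degenerate. We accordingly use $4t$ labels, which is possible because $b^h\ge6t$ and $2^m>4t$.

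Now replace each auxiliary game by a bundle of $\ell+1$ Bob marking games. To enter $x$ in a bundle, Alice marks $x$ blue in a game of the bundle in which $x$ is unmarked, and she takes the reply from that game. Such a game exists, since $x$ has not been entered in this bundle before and has been a reply at most $\ell$ times. If a bundle on a graph $H$ is not spent at the last visit to $y$, then fewer than $(\ell+1)\Bob(H)$ neighbors of $y$ in $H$ have been entered in it. Both counts at the end of the proof are therefore multiplied by $\ell+1\le7h$. It suffices to choose $m$ with $36(\ell+1)s\le2^m<72(\ell+1)s$.
\end{proof}

For $i\ne j$, let $G[V_i,V_j]$ be the bipartite graph on $V_i\cup V_j$ formed by the edges between $V_i$ and $V_j$.

\begin{corollary}\label{corBicolored}
Let $V_1,\dots,V_k$ be a partition of $V(G)$, and let $h,t$ be positive integers with $(hk)^h\ge t$. If all graphs $G[V_i]$ and $G[V_i,V_j]$ satisfy $\col_g^B\le t$, then $\chi_g(G)\le864\,hk^2t$. If they all satisfy $\Bob\le t$, then $\chi_g(G)\le6048\,h^2k^2t$.
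\end{corollary}

\begin{proof}
These graphs form a $\phi$-cover in which every vertex belongs to $k$ members, so we may take $s=kt$.
\end{proof}

If the graphs $G[V_i]$ satisfy a bound $t_0\le\min\{t,\sqrt{kt}\}$, then applying Theorem \ref{thmMain} or Corollary \ref{corBob} with $t_0$ in condition (i) allows $h=1$. Proper colorings are the case $t_0=1$, in which we recover Bradshaw's theorem up to a constant factor. For comparison, refining the partition of Corollary \ref{corBicolored} to a proper coloring and then using his theorem gives only $O(k^2t^3)$.

Our hypotheses do not bound the game coloring number of the induced subgraphs $G[V_i\cup V_j]$. For instance, $K_{1,n}\square K_{1,n}$ has a partition into two classes for which $G[V_1]$, $G[V_2]$ and $G[V_1,V_2]$ are star forests, yet its game coloring number is unbounded \cite{Bartnicki}.

\section{Bounding $\chi_g$ from below}\label{secLower}

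In this section, we construct graphs on which a winning strategy for Alice yields an ordinary coloring with strong restrictions. Bob's basic move is a double threat: he colors a common neighbor of two vertices, and Alice can attend to only one of them. Such threats also lie behind the result of \cite{Bartnicki} just mentioned.

A \emph{template} is a finite graph $B$ whose vertices $z$ carry distinct nonempty finite sets $I(z)$ of \emph{indices}, such that the sets at the two ends of each edge are comparable under inclusion. The \emph{rank} of $z$ is $|I(z)|$. The graph $B(n)$ has a vertex $(z,\alpha)$ for each $z\in V(B)$ and each function $\alpha:I(z)\to[n]$. We call this vertex a \emph{copy} of $z$ and give it the rank of $z$. Two vertices $(z,\alpha)$ and $(z',\alpha')$ are adjacent if $zz'\in E(B)$ and $\alpha,\alpha'$ agree on their common domain. Thus a vertex has exactly one neighbor among the copies of each adjacent template vertex of lower rank.

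\begin{lemma}\label{lemTemplate}
Let $B$ be a template, let $N,\rho\ge1$, and let $X$ be the set of vertices of rank $\rho$. Let $f$ be a proper coloring of the vertices of rank less than $\rho$ from a set of $N$ colors. For each other vertex $z$, let $A(z)$ be the set of colors that $f$ does not use on neighbors of $z$. Suppose that $n$ is sufficiently large in terms of $B$ and $N$, and that Alice wins on $B(n)$ with $N$ colors. Then there are nonempty sets $L(x)\subseteq A(x)$, for $x\in X$, such that every vertex $w$ of rank greater than $\rho$ satisfies the following.
\begin{enumerate}
\item[(a)] If $x,y\in X$ are distinct neighbors of $w$, then $L(x)\cap L(y)\cap A(w)=\emptyset$.
\item[(b)] If $x\in X$ is a neighbor of $w$ and $L(x)\subseteq A(w)$, then $|L(x)|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I$ be the set of all indices. A \emph{box} is a product $P=\prod_{\iota\in I}P_\iota$ with \emph{sides} $P_\iota\subseteq[n]$. For $\alpha\in P$, write $z_\alpha=(z,\alpha|_{I(z)})$, and call these vertices the copies of $z$ \emph{in} $P$. We use the following theorem of Erd\H{o}s \cite{Erdos}: for fixed $d$, $M'$ and $\varepsilon>0$, and for large $M$, every subset of $[M]^d$ of density at least $\varepsilon$ contains a product of $d$ sets of size $M'$.

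Let Alice follow a winning strategy. Bob will proceed in at most $(N+1)|V(B)|$ steps, each of which consists of whole rounds and shrinks a current box. In every step, the new sides can be made as large as desired, provided that the old sides are large enough. The necessary sizes, and finally $n$, can thus be chosen backwards.

Call a vertex of $B(n)$ \emph{touched} if it or one of its neighbors of higher rank is colored. A move touches at most one copy of each template vertex, and a move at $(z',\alpha')$ can touch $(z,\alpha)$ only if $\alpha'$ extends $\alpha$. After Alice's first move, Bob deletes the coordinate values of that move from all sides, which leaves a box in which every copy is untouched.

\emph{First stage.} Bob processes the vertices of rank less than $\rho$ in order of nondecreasing rank. He maintains that, in the current box, every copy of a processed vertex $z$ has color $f(z)$, and all other copies are untouched.

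To process $z$, he shrinks the sides indexed by $I(z)$ to a large size $M$, keeping the other sides much larger than $M^{|I(z)|}$. He then gives the color $f(z)$ to untouched copies of $z$ in the box for as long as any remain. These moves are legal, because the neighbors of lower rank are copies in the box of processed vertices. He colors at least half of the $M^{|I(z)|}$ copies. By the theorem of Erd\H{o}s, he can shrink the sides indexed by $I(z)$ so that all remaining copies of $z$ have color $f(z)$. From each other side, he deletes the values that Alice used in that coordinate during this step, of which there are at most $M^{|I(z)|}$. Every vertex that is still unprocessed has an index outside $I(z)$, so its copies in the new box are untouched.

\emph{Second stage.} Call a point $\alpha$ \emph{live} if $x_\alpha$ is uncolored for every $x\in X$, and $w_\alpha$ is untouched for every $w$ of rank greater than $\rho$. If $\alpha$ is a live point of the box, then each such $w_\alpha$ may legally receive any color of $A(w)$. Between steps, Bob maintains sets $L(x)\subseteq A(x)$ such that every point $\alpha$ of the box is live, and every color outside $L(x)$ occurs on a neighbor of $x_\alpha$. Initially $L(x)=A(x)$.

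Suppose that (a) fails for $w,x,y$, and let $c\in L(x)\cap L(y)\cap A(w)$. Shrink all sides to a common large size $M\ge20|V(B)|$ that is divisible by $20$. Let $\mu$ be the uniform probability measure on the box, and put $\delta=M^{-\rho}$. Bob plays $1/(20\delta)$ rounds. In each, he chooses a live point $\alpha$ and colors $w_\alpha$ with $c$. A round colors at most one vertex of rank $\rho$ and touches at most $2|V(B)|$ vertices of higher rank. It therefore reduces the measure of the live points by at most $\delta+2|V(B)|\delta/M\le1.1\delta$. Throughout the step, the live points have measure at least $0.945$.

To describe Bob's choices, let
$$U_\alpha=\{\beta:x_\beta=x_\alpha\text{ or }y_\beta=y_\alpha\}.$$
Since $I(x)\ne I(y)$, we have $1.9\delta\le2\delta-\delta/M\le\mu(U_\alpha)\le2\delta$. Let $U$ be the union of the sets $U_\alpha$ over the points chosen so far in this step, so that $\mu(U)\le0.1$. The relation $\beta\in U_\alpha$ is symmetric, and hence the average of $\mu(U_\alpha\cap U)$ over all $\alpha$ is at most $2\delta\mu(U)\le0.2\delta$. Some live point therefore has $\mu(U_\alpha\cap U)\le0.3\delta$, and Bob chooses such a point. This increases $\mu(U)$ by at least $1.6\delta$.

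At the end of the step, $\mu(U)\ge0.08$, so the live points of $U$ have measure at least $0.025$. For each $\beta\in U$, one of $x_\beta,y_\beta$ has a neighbor of color $c$. Without loss of generality, the live points $\beta$ for which $x_\beta$ has such a neighbor have measure at least $1/80$. By the theorem of Erd\H{o}s, they contain a large box. Bob passes to this box and deletes $c$ from $L(x)$.

After at most $N|X|$ such steps, (a) holds. No set $L(x)$ is empty, since Alice has not lost. If (b) failed, then Bob could give the only color of $L(x)$ to $w_\alpha$, for any $\alpha$ in the box, and win at $x_\alpha$.
\end{proof}

Our first application shows that Bradshaw's bound is exact.

\begin{theorem}\label{thmSharp}
For all $k,t\ge3$, there is a graph $G$ with a proper $k$-coloring such that every bicolored subgraph $H$ has treewidth at most $t-2$ and has a reactive strategy witnessing $\Bob(H)\le t$, and
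$$\chi_g(G)=k((k-1)(t-2)+2).$$
\end{theorem}

\begin{proof}
Let $D=(k-1)(t-2)$ and $\rho=D+1$. The template $B$ has $k$ classes of $2^{k(D+2)}$ \emph{targets} each, with pairwise disjoint index sets of size $\rho$. Each target $x$ has $D$ pendant neighbors, called its \emph{hubs}, whose index sets form a chain of subsets of $I(x)$ of sizes $1,\dots,D$. Any two targets $x,y$ in different classes have a common neighbor of degree two, called a \emph{connector}, with index set $I(x)\cup I(y)$. Let $G=B(n)$, where $n$ is large enough for Lemma \ref{lemTemplate} to apply to every $N<k(D+2)$.

Suppose that Alice wins with $N<k(D+2)$ colors. Choose $f$ so that, in each class, every nonempty set of at most $D$ colors is the set of colors on the hubs of some target. For a connector $w$, the set $A(w)$ contains all colors. The lemma thus gives sets $L(x)$ of size at least two, and sets belonging to different classes are disjoint. For some class, their union $Q$ has at most $D+1$ elements. This class contains a target $x$ whose hubs carry all but one of the colors of $Q$, and then $|L(x)|\le1$, a contradiction. Hence $\chi_g(G)\ge k(D+2)$.

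We now define the proper $k$-coloring of $G$, in which copies inherit their colors and their names from $B$. A target of class $i$ has color $i$, and it has $t-2$ hubs of each other color. A connector has any color different from those of its two neighbors. In a bicolored subgraph $H$, every connector has degree at most one, and every target has $t-2$ hubs. Two targets that share a hub also share all hubs of lower rank. Make the hubs of each target in $H$ into a clique, and eliminate vertices in decreasing order of rank. Each vertex is then eliminated with a clique of at most $t-2$ remaining neighbors, so $H$ has treewidth at most $t-2$.

In the Bob marking game on $H$, Alice answers a connector by marking its neighbor, and she answers a target by marking its unmarked hub of least rank. If these rules give no move, she plays arbitrarily. Whenever an unmarked hub gains a blue neighbor, Alice marks it or one of the at most $t-3$ hubs below it. An unmarked hub therefore never has more than $t-2$ blue neighbors, and neither does a connector. An unmarked target can reach $t-1$ blue neighbors only when Bob has just marked an adjacent connector, and Alice then marks it. This is a reactive strategy witnessing $\Bob(H)\le t$, so \eqref{eqBradshaw} gives the matching upper bound.
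\end{proof}

The bicolored subgraphs in Theorem \ref{thmSharp} satisfy $\col_g^B(H)\le3t-3$ because of their treewidth. Hence the factor $k^2t$ is necessary in both parts of Corollary \ref{corBicolored}.

\section{Cartesian products and strong products}\label{secProducts}

Both products of $G_1$ and $G_2$ have vertex set $V(G_1)\times V(G_2)$. In the \emph{Cartesian product} $G_1\square G_2$, two pairs are adjacent when they are equal in one coordinate and adjacent in the other. The \emph{strong product} $G_1\boxtimes G_2$ also joins pairs that are adjacent in both coordinates. A \emph{fiber} of a Cartesian product is a copy of one factor obtained by fixing the remaining coordinates.

\begin{theorem}\label{thmCartesian}
Let $k=\min\{\chi(G_1),\chi(G_2)\}$ and $t=\max\{\col_g^B(G_1),\col_g^B(G_2)\}$. If $h$ is a positive integer with $(2h)^h\ge t$, then
$$\chi_g(G_1\square G_2)\le1728\,hkt.$$
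\end{theorem}

\begin{proof}
We may assume that $G_2$ has a proper $k$-coloring $\phi_2$. Put $\phi(u,v)=\phi_2(v)$. Each color class induces a disjoint union of copies of $G_1$. The edges from $(u,v)$ to its own class lie in its $G_1$-fiber, and its edges to any other class lie in its $G_2$-fiber. The fibers therefore form a $\phi$-cover, and Theorem \ref{thmMain} applies with $s=2t$.
\end{proof}

Since $k\le t$ and $\col_g^B\le\col_g+1$, this proves the upper bound in \eqref{eqProduct}. For a product of $r$ graphs, the method of \cite{Bradshaw} gives a bound of order $t^{2r+1}$. In fact, the exponent need not grow with $r$.

\begin{corollary}
If $\col_g^B(G_i)\le t$ for each $i\in[r]$, then $\chi_g(G_1\square\cdots\square G_r)\le3456\,rt\max\{r,t\}^2$.
\end{corollary}

\begin{proof}
Choose a prime $p$ with $\max\{r,t\}\le p\le2\max\{r,t\}$, and choose proper colorings $\phi_i:V(G_i)\to\mathbb F_p$. Let
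$$\phi(v_1,\dots,v_r)=\sum_{i=1}^r\phi_i(v_i)\cdot(1,i)\in\mathbb F_p^2.$$
Along an edge of a $G_i$-fiber, $\phi$ changes by a nonzero multiple of $(1,i)$, and no two of these $r$ vectors are parallel. Thus $\phi$ is proper, and the fibers form a $\phi$-cover. Apply Theorem \ref{thmMain} with single vertices as pieces, and with $k=p^2$, $s=rt$ and $h=1$.
\end{proof}

We turn to the lower bound in \eqref{eqProduct}.

\begin{theorem}\label{thmCartesianLower}
For every $k\ge2$, there are graphs $G_1,G_2$ of treewidth at most $3k-1$, and hence of game coloring number at most $9k-1$, such that
$$\chi_g(G_1\square G_2)\ge k(k+2).$$
\end{theorem}

\begin{proof}
Let $K=2^{k(k+2)}$, $m=2k+1$ and $\rho=(k+1)m$. Take rooted trees $T_1,T_2$ with roots at depth $0$ and all leaves at depth $k$. Each internal node of $T_2$ has $K^k$ children, and each internal node of $T_1$ has $K^{|V(T_2)|}$ children. Ancestors and descendants are always meant to be proper.

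We give every nonroot node its own list of $m$ indices. For $e=1,2$, the template $B_e$ contains the nonroot nodes of $T_e$, two of which are adjacent if one is an ancestor of the other. The set $I(p)$ consists of the indices of $p$ and of its ancestors, so a node at depth $i$ has rank $im$. In $B_1$ only, we attach pendant vertices $p^1,\dots,p^{2k}$ to each nonroot node $p$. The set $I(p^d)$ consists of the indices of the ancestors of $p$ and the first $d$ indices of $p$. We also add to $B_1$ a component $K_{2k+1}$, whose vertices carry nested sets of more than $\rho$ new indices.

Let $G_e=B_e(n)$ for large $n$. Suppose that, for each $p$, we add edges to $B_1$ so that $p^1,\dots,p^{2k}$, $p$ and the nonroot ancestors of $p$ form a clique. Then the neighbors of lower rank of any vertex form a clique of size at most $3k-1$. This property passes to the graph of copies, and it also holds in $B_2$. Hence both $G_1$ and $G_2$ have treewidth at most $3k-1$. Moreover, $B=B_1\square B_2$ is a template with $I(z,q)=I(z)\cup I(q)$, and $B(n)=G_1\square G_2$. Its vertices of rank $\rho$, which we call \emph{targets}, are the pairs $(p,q)$ of nodes whose depths sum to $k+1$.

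Suppose that Alice wins with the color set $\mathbb Z_N$, where $N<k(k+2)$. The added clique forces $N\ge2k+1$. Assign to every nonroot node $p$ of $T_1$ a function $g_p$ from $V(T_2)$ to the $(k+1)$-subsets of $\mathbb Z_N$, so that every such function occurs among the children of each internal node. We first show that the targets have a coloring $c$ such that
\begin{enumerate}
\item[(A)] $c(p,q)\notin g_p(q)$;
\item[(B)] $c(p,q)\ne c(p',q')$ if $p$ is an ancestor of $p'$ and $q'$ is an ancestor of $q$.
\end{enumerate}

Let $\gamma$ denote the depth of a node, and put $\gamma(p^d)=\gamma(p)+d$. The formula $f(z,q)=\gamma(z)+\gamma(q)\pmod N$ properly colors the vertices of $B$ of rank less than $\rho$. We modify $f$ on the vertices $(p^d,q)$ for which $(p,q)$ is a target, which we call the \emph{hubs} of that target. The neighbors of $(p^d,q)$ of rank less than $\rho$ are the vertices $(p^d,q')$ with $q'$ a nonroot ancestor of $q$. These are not hubs, and their colors are $\gamma(p)+d+j$ for $1\le j<\gamma(q)$. Each color is consequently forbidden on at most $k-1$ of the $2k$ hubs of a target. We can thus greedily place the $k+1$ colors of $g_p(q)$ on distinct hubs of $(p,q)$, keeping $f$ proper.

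Apply Lemma \ref{lemTemplate}, and choose $c(x)\in L(x)$ for each target $x$. Then (A) holds. In the situation of (B), the vertex $w=(p',q)$ is a common neighbor of the two targets and has rank greater than $\rho$. A neighbor of $w$ of rank less than $\rho$ is either $(p'',q)$ with $p''$ an ancestor of $p$, or $(p',q'')$ with $q''$ an ancestor of $q'$. It is therefore adjacent to one of the two targets. Thus $A(p,q)\cap A(p',q')\subseteq A(w)$, and part (a) of the lemma gives (B).

It remains to show that $c$ uses at least $k(k+2)$ colors. For $i=0,\dots,k$, we construct a node $p_i$ of $T_1$ at depth $i$, a subtree $R_i$ of $T_2$ containing the root, and a set $C_i$ of $i(k+2)$ colors, with the following properties.
\begin{itemize}
\item The leaves of $R_i$ have depth $k-i$, and every other node of $R_i$ has $K^{k-i}$ children in $R_i$.
\item For each leaf $q$ of $R_i$, every color of $C_i$ occurs on a target $(p',q')$ such that $p'$ is $p_i$ or an ancestor of $p_i$, and $q'$ is a descendant of $q$ in $T_2$.
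\end{itemize}
We begin with the root $p_0$ of $T_1$, with $R_0=T_2$ and with $C_0=\emptyset$. Let $i<k$. Each set of sibling leaves of $R_i$ has at least $K$ members, so we may choose a child $p_{i+1}$ of $p_i$ for which $g_{p_{i+1}}$ takes every possible value on every such set. As $q$ ranges over a set of sibling leaves, $c(p_{i+1},q)$ takes at least $k+2$ values. Otherwise, all of these values would lie in $g_{p_{i+1}}(q)$ for one of the siblings $q$, contrary to (A). By (B), none of the values lies in $C_i$.

Label the parent of each set of sibling leaves with a set of $k+2$ of these values, and delete the leaves of $R_i$. There are at most $K$ possible labels. Applying the pigeonhole principle level by level toward the root, we find a subtree $R_{i+1}$ of the required shape whose leaves all have the same label. Adding this label to $C_i$ gives $C_{i+1}$. In the end, $N\ge|C_k|=k(k+2)$, a contradiction.
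\end{proof}

For two graphs of treewidth at most $w$, the bound of Zhu \cite{ZhuCartesian} quoted in the introduction is $O(w^2)$. Theorem \ref{thmCartesianLower} shows that this order of magnitude is also optimal.

Finally, we answer \cite[Question 4.1]{Bradshaw}. The proof is a strategy-stealing argument: Bob records how Alice defends the rows of a grid, and then he uses her answers against her in one column.

\begin{theorem}\label{thmStrong}
For every $N_0$, there is a tree $T$ of radius two such that $\chi_g(T\boxtimes T)>N_0$.
\end{theorem}

\begin{proof}
Let $T$ have a root $o$ with $n$ children, each of which has $n$ children that are leaves. It suffices to show that, for each fixed $N$ and all large $n$, Bob wins with the color set $[N]$. His strategy will last for a number of moves bounded in terms of $N$, and we take $n$ much larger than this number.

For children $a,b$ of $o$, call $(a,b)$ the \emph{cell} in row $a$ and column $b$. The \emph{switches} of row $a$ are the vertices $(a',o)$ with $a'$ a child of $a$. The \emph{zone} of row $a$ consists of all vertices whose first coordinate is $a$ or a child of $a$. Each switch is adjacent to every cell of its row, and all of its neighbors lie in the zone of that row. Distinct rows have disjoint zones. We define switches and zones of columns symmetrically. Since $n$ is large, a color that is absent from a zone can always be played on one of its switches.

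Let $F,P\subseteq[N]$ be disjoint. A row has \emph{type} $(F,P)$ if all colors of $F$ occur on its switches and no color outside $F\cup P$ occurs in its zone. We define \emph{secured} pairs by downward induction on $|F\cup P|$.
\begin{itemize}
\item If $F\cup P=[N]$, then $(F,P)$ is secured when more than $N$ rows have all colors of $F$ on their switches.
\item Otherwise, $(F,P)$ is secured when, for every $c\notin F\cup P$, there is a secured pair $(F\cup\{c\},P')$ with $P\subseteq P'$ and $|P'\setminus P|\le1$.
\end{itemize}
A secured pair stays secured as play continues.

Let $M_0=N+1$ and $M_u=2N(2N+1)M_{u-1}$. We claim that if $|F\cup P|\ge N-u$ and at least $M_u$ rows have type $(F,P)$ on Bob's turn, then he can secure $(F,P)$ within $M_u$ rounds. If $F\cup P=[N]$, then the pair is already secured. Otherwise, we use induction on $u$, and Bob treats the colors $c\notin F\cup P$ one at a time. For $2NM_{u-1}$ rounds, he plays $c$ on a switch of a row that currently has type $(F,P)$. These rows are distinct, and in at least half of their zones Alice moves at most once during these rounds. Each such row now has a type $(F\cup\{c\},P')$ with $P\subseteq P'$ and $|P'\setminus P|\le1$. There are at most $N$ possibilities for $P'$, so $M_{u-1}$ rows share a type, and Bob secures that pair by induction. Treating all colors $c$ takes at most $N(2N+1)M_{u-1}=M_u/2$ rounds. Each round affects at most two row zones, so a row of type $(F,P)$ is available whenever he needs one. This proves the claim.

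After Alice's first move, at least $n-1$ rows have type $(\emptyset,\emptyset)$, and Bob secures this pair. He then selects a column whose zone is entirely uncolored. Starting with $(\emptyset,\emptyset)$, he maintains on each of his turns a secured pair $(F,P)$ such that all colors of $P$ occur on switches of this column, and at most one color outside $F\cup P$ occurs in its zone.

Suppose that $F\cup P\ne[N]$. Let $c$ be the color outside $F\cup P$ that occurs in the zone, or any color outside $F\cup P$ if there is none. Bob replaces $(F,P)$ by a secured pair $(F\cup\{c\},P')$ as in the definition. If $P'=P$, then he continues with the new pair without moving. If $P'=P\cup\{d\}$ for a new color $d$, then $d$ is absent from the zone, and he plays it on a switch of the column. Alice's answer brings at most one further color into the zone, so the condition is maintained.

After at most $N$ rounds, $F\cup P=[N]$. At most $N$ cells of the column are colored, while more than $N$ rows have all colors of $F$ on their switches. One of these rows meets the column in an uncolored cell. This cell has neighbors of all $N$ colors, so Bob wins.
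\end{proof}

\section{Conclusion}\label{secCon}

Theorems \ref{thmCartesian} and \ref{thmCartesianLower} show that the largest game chromatic number of a Cartesian product of two graphs of game coloring number at most $t$ is $t^{2+o(1)}$. We have not optimized the constants in our upper bounds, and for small parameters the bounds of \cite{Bradshaw,ZhuCartesian} can be better. We have also not closed the gap of order $\log t/\log\log t$ in \eqref{eqProduct}. It comes from the number of inner games in which Alice enters a vertex before coloring it.

\begin{question}
Do conditions (i) and (ii) of Theorem \ref{thmMain}, with $s\ge t$, imply that $\chi_g(G)=O(ks)$? In particular, is $\chi_g(G_1\square G_2)=O(t^2)$ whenever $\col_g(G_1),\col_g(G_2)\le t$?
\end{question}

\end{document}
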